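\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\UU}{\mathcal U}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Partial data for measurable fractional conductivities]{Partial data for the fractional conductivity equation with measurable conductivities on arbitrary open sets}
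\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional conductivity equation, Calder\'on problem, partial data, degenerate conductivities, single measurement}
\subjclass[2020]{Primary 35R30; secondary 35R11, 31C25}

\begin{document}

\begin{abstract}
We study the inverse fractional conductivity problem on any open set with nonempty exterior, for all $n\geq1$ and $0<s<1$, and for all positive measurable conductivities for which test functions have finite energy. We prove that partial exterior data determine the conductivity if and only if the source and observation sets intersect. For disjoint sets we characterize the locally comparable conductivities with equal data, without assuming that they are known in the measurement sets: the square root of their quotient solves the conductivity equation and takes reciprocal constant values in the two sets. The characterization is proved when the exterior is connected, in dimension one, and for measurements across a slab or a thin shell. In the remaining geometries we need an additional assumption. As an application, we show that disjoint sets can determine a continuous conductivity. We also show that one explicit voltage determines every bounded measurable conductivity in the whole space.
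\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with the inverse problem for the fractional conductivity equation
\begin{equation}\label{eq:cond}
\begin{split}
\Div_s(\Theta_\gamma\cdot\nabla^su)&=0\quad\text{in }\Omega,\\
u&=f\quad\text{in }\Omega_e,
\end{split}
\end{equation}
where $0<s<1$, $\Omega\subset\R^n$ is open and $\Omega_e=\R^n\setminus\overline\Omega$. The equation is understood through the bilinear form
\begin{equation}\label{eq:form}
B_\gamma(u,v)=\frac{C_{n,s}}2\iint_{\R^{2n}}\gamma^{1/2}(x)\gamma^{1/2}(y)\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy,
\end{equation}
and the conductivity $\gamma$ is unknown in all of $\R^n$. The exterior Dirichlet to Neumann (DN) map $\Lambda_\gamma$ sends the voltage $f$ to the resulting exterior current. Given nonempty open sets $W_1,W_2\subset\Omega_e$, we ask: \emph{which conductivities produce the same currents in $W_2$ for all voltages supported in $W_1$?}

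Fractional Calder\'on problems go back to Ghosh, Salo and Uhlmann \cite{GSU20}, and the inverse problem for \eqref{eq:cond} to Covi \cite{Cov20}. Railo and Zimmermann \cite[Theorem 2.8]{RZ23} answered the question when $\Omega$ is bounded in one direction, $s<n/2$, and the conductivities are uniformly elliptic with
\[
\gamma_j^{1/2}-1\in H^{2s,\frac n{2s}}(\R^n),\qquad \gamma_1^{1/2}-\gamma_2^{1/2}\in H^s(\R^n),\qquad \gamma_1=\gamma_2=1\ \text{ in }W_1\cup W_2 .
\]
If $W_1$ and $W_2$ intersect, equal data force $\gamma_1=\gamma_2$. If they are disjoint, the data agree exactly when $\gamma_1^{1/2}-\gamma_2^{1/2}$ solves a fractional Schr\"odinger equation in $\Omega$.

For intersecting sets the hypotheses were weakened in \cite{CRZ22,RZ24}. The strongest result known to us is that of Uhlmann and Zimmermann \cite{UZ26}, who proved uniqueness for uniformly elliptic $L^\infty$ conductivities when $\Omega$ is bounded and $W_1=W_2$. They leave the problem with disjoint sets open. For that problem, the characterization in \cite[Theorem 1.1]{CRZ22} still requires Sobolev regularity, decay at infinity, and the prior knowledge that $\gamma_1=\gamma_2$ in $W_1\cup W_2$. Counterexamples to uniqueness were constructed in \cite{RZ23b,RZ24} for disjoint sets at positive distance from $\Omega$. Whether they exist for all disjoint sets is asked in \cite[Question 1.11]{RZ24}.

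We remove the assumptions of regularity, decay, boundedness and uniform ellipticity, and allow any open set $\Omega$ with nonempty exterior. In this generality we decide exactly when the data determine $\gamma$. The main new difficulty appears when $W_1$ and $W_2$ are disjoint and $\gamma$ is unknown there. The kernel of the DN map is then observed only up to unknown factors in each variable, and its diagonal singularity is not observed at all. We prove that these factors are constant under a geometric condition which always holds if $\Omega_e$ is connected. When $\Omega$ separates the two sets, real analytic continuation cannot reach the diagonal. We reach it instead by continuing each spherical harmonic component in the complex radial variable.

Several ingredients are borrowed. Real analyticity of the off-diagonal DN kernel was used by Lin \cite{Lin26} to recover translation invariant stable kernels from disjoint data. The last step in our treatment of intersecting sets, unique continuation for $\gamma_1^{1/2}-\gamma_2^{1/2}$, is that of \cite{RZ23,UZ26}. The equality of weighted solutions appears in \cite{RZ24,UZ26} for conductivities that agree in the measurement set, and the Runge argument comes from \cite{GSU20}. We replace the Liouville transformation by the ground state representation, see \cite{FS08}. The approximation step in Section \ref{sec:rigidity} is an overconvergence argument in the style of Walsh \cite{Wal60}.

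The results are stated in Section \ref{sec:results}, and Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:kernel} we compute the kernel of the DN map and treat intersecting sets. Section \ref{sec:rigidity} shows that the unknown factors are constant. The main theorem and its corollaries are proved in Section \ref{sec:proofs}, and the single measurement result in Section \ref{sec:single}.

\section{Main results of the article}\label{sec:results}

Throughout, $n\geq1$, $0<s<1$, and $\Omega\subset\R^n$ is an open set with $\Omega_e\neq\emptyset$. Relations between measurable functions are meant almost everywhere. We write
\[
\lambda=\frac n2+s,\qquad K(z)=C_{n,s}|z|^{-2\lambda},\qquad C_{n,s}^{-1}=\int_{\R^n}\frac{1-\cos h_1}{|h|^{2\lambda}}\,dh,
\]
and $\vev x=(1+|x|^2)^{1/2}$. The space $L_s$ consists of the functions $u$ with $\|u\|_{L_s}=\int|u|\vev x^{-2\lambda}dx<\infty$.

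\subsection{Characterization of equal exterior data}

\begin{definition}\label{def:cond}
A \emph{conductivity} is a measurable function $\gamma$ on $\R^n$ such that $0<\gamma<\infty$ and $B_\gamma(\phi,\phi)<\infty$ for all $\phi\in C_c^\infty(\R^n)$. We denote by $\HH_\gamma(\Omega)$ the completion of $C_c^\infty(\Omega)$ in the norm $\|v\|_\gamma=B_\gamma(v,v)^{1/2}$.
\end{definition}

For example, every positive $\gamma\in L^1_{loc}(\R^n)$ with $\gamma^{1/2}\in L_s$ is a conductivity. We show below that $\HH_\gamma(\Omega)$ is a space of functions, and that for each $f\in C_c^\infty(\Omega_e)$ there is a unique $u_f\in f+\HH_\gamma(\Omega)$ with $B_\gamma(u_f,v)=0$ for all $v\in\HH_\gamma(\Omega)$. The DN map is given by
\[
\vev{\Lambda_\gamma f,g}=B_\gamma(u_f,g),\qquad g\in C_c^\infty(\Omega_e).
\]
If $\gamma$ is uniformly elliptic and $\Omega$ is bounded in one direction, then $\HH_\gamma(\Omega)=\widetilde H^s(\Omega)$ by the Poincar\'e inequality \cite[Theorem 2.2]{RZ23}, so this is the usual DN map. We study the condition
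\begin{equation}\label{eq:data}
\Lambda_{\gamma_1}f|_{W_2}=\Lambda_{\gamma_2}f|_{W_2}\quad\text{for all }f\in C_c^\infty(W_1).
\end{equation}

\begin{definition}\label{def:harmonic}
A function $\rho$ on $\R^n$ is \emph{$\gamma$-harmonic in $\Omega$} if $\gamma^{1/2}\rho\in L_s$, $\rho\in L^\infty_{loc}(\Omega)$, and for every $\phi\in C_c^\infty(\Omega)$ we have $\rho\phi\in\HH_\gamma(\Omega)$ and $B_\gamma(\rho,\phi)=0$.
\end{definition}

For uniformly elliptic $\gamma$, these are the weak solutions of the equation in $\Omega$ that belong to $H^s_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)\cap L_s$. In the next definition, $\varepsilon_n>0$ is a constant that depends only on $n$ and is fixed in Section \ref{sec:rigidity}.

\begin{definition}\label{def:linked}
Nonempty open sets $W_1,W_2\subset\Omega_e$ are \emph{linked} if $n=1$, or if there are connected components $V_1,V_2$ of $\Omega_e$, possibly equal, with $V_j\cap W_j\neq\emptyset$, and open balls $D_j\subset V_j$ of a common radius $r$ such that $0<\dist(D_1,D_2)\leq\varepsilon_nr$.
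\end{definition}

Two sets that meet the same component of $\Omega_e$ are linked. In particular, the condition is automatic if $\Omega_e$ is connected. Two sets are also linked if they lie on opposite sides of a slab of any width that contains $\Omega$, or on opposite sides of a sufficiently thin spherical shell that contains $\Omega$.

\begin{theorem}[Characterization of equal data]\label{thm:main}
Let $W_1,W_2\subset\Omega_e$ be nonempty open sets, let $\gamma_1,\gamma_2$ be conductivities, and put $\rho=(\gamma_2/\gamma_1)^{1/2}$.
\begin{enumerate}[(i)]
\item\label{it:overlap} If $W_1\cap W_2\neq\emptyset$, then \eqref{eq:data} holds if and only if $\gamma_1=\gamma_2$ in $\R^n$.
\item\label{it:disjoint} Let $W_1\cap W_2=\emptyset$ and $\rho,\rho^{-1}\in L^\infty_{loc}(\Omega)$. Then \eqref{eq:data} holds if there is a constant $c>0$ such that
\begin{equation}\label{eq:system}
\rho\text{ is $\gamma_1$-harmonic in }\Omega,\qquad\rho=c\ \text{ in }W_1,\qquad\rho=c^{-1}\ \text{ in }W_2.
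\end{equation}
Conversely, \eqref{eq:data} implies \eqref{eq:system} for some $c>0$ if $W_1$ and $W_2$ are linked, or if $\rho$ is constant in some nonempty open subset of $W_1\cup W_2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part \ref{it:overlap} extends \cite{UZ26} to degenerate and unbounded conductivities and to arbitrary open sets. In the setting of \cite[Theorem 2.8]{RZ23} one has $\rho=1$ in $W_1\cup W_2$, so part \ref{it:disjoint} applies in every geometry with $c=1$. Since $\gamma_1^{1/2}-\gamma_2^{1/2}=\gamma_1^{1/2}(1-\rho)$, the Liouville transformation then turns \eqref{eq:system} into the Schr\"odinger equation found there. The local bounds on $\rho$ are only used to express the answer as an equation. Lemma \ref{lem:unitary} gives a version without them.
\end{remark}

\begin{remark}[The case left open]
We have not been able to remove the alternative hypotheses from the converse in \ref{it:disjoint}. What remains is the case where $n\geq2$, the sets are not linked (for instance, they lie on opposite sides of a thick spherical shell), and $\rho$ is not constant in any open subset of $W_1\cup W_2$. In that case \eqref{eq:data} forces $\rho$ to be real analytic in $W_1\cup W_2$, by Lemma \ref{lem:quotient}. We do not know whether such a pair of conductivities exists. None of the results below depends on this case.
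\end{remark}

\subsection{Uniqueness and nonuniqueness}

The first consequence needs no geometric hypothesis.

\begin{corollary}\label{cor:dichotomy}
Let $W_1,W_2\subset\Omega_e$ be nonempty open sets and let $\gamma_1$ be a conductivity. The data in \eqref{eq:data} determine $\gamma_1$ among all conductivities if and only if $W_1\cap W_2\neq\emptyset$. If the sets are disjoint, then for every $c>1$ there is a conductivity $\gamma_2\neq\gamma_1$ that satisfies \eqref{eq:data} and $c^{-2}\gamma_1\leq\gamma_2\leq c^2\gamma_1$.
\end{corollary}

This answers \cite[Question 1.11]{RZ24} affirmatively for uniformly elliptic measurable conductivities. For continuous conductivities the answer is different.

\begin{corollary}\label{cor:continuous}
Let $\Omega$ be a bounded $C^{1,1}$ domain with connected exterior, and let $W_1,W_2\subset\Omega_e$ be disjoint nonempty open sets. Then \eqref{eq:data} implies $\gamma_1=\gamma_2$ for all continuous conductivities $\gamma_1,\gamma_2\colon\R^n\to(0,\infty)$ if and only if $W_1\cup W_2$ is dense in $\Omega_e$.
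\end{corollary}

Thus uniqueness holds for continuous conductivities when $\Omega$ is a disc and $W_1,W_2$ are the upper and lower halves of its exterior. This is the model geometry proposed in \cite{RZ24}.

\subsection{A single measurement}

One measurement is known to suffice when the coefficient is given in the exterior \cite{GRSU20,Cov20}. For conductivities that are unknown there, it was expected in \cite[Section 2]{CRZ22} that finitely many measurements cannot suffice. One measurement is in fact enough if the voltage is allowed to be continuous rather than smooth.

\begin{theorem}[Single measurement]\label{thm:single}
Let $W\subset\Omega_e$ be open, let $0\neq\chi\in C_c^\infty(W)$, and put
\[
f(x)=\chi(x)\sum_{k=1}^\infty k^{-2}\,2^{-sk^2}\cos\big(2^{k^2}x_1\big).
\]
Then $f\in\widetilde H^s(W)\cap C_c(W)$. If $\gamma_1,\gamma_2\in L^\infty(\R^n)$ are positive and $\Lambda_{\gamma_1}f|_W=\Lambda_{\gamma_2}f|_W$, then $\gamma_1=\gamma_2$ in $\R^n$.
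\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We always write $a=\gamma^{1/2}$. Objects attached to $\gamma_j$ carry the index $j$, as in $a_j$, $B_j$ and $\HH_j=\HH_{\gamma_j}(\Omega)$.

\subsection{Energy spaces}

\begin{lemma}\label{lem:embedding}
Let $\gamma$ be a conductivity. Then $a\in L_s$, so that $d\mu=a\vev x^{-2\lambda}dx$ is a finite measure. Every measurable $v$ that vanishes outside $\Omega$ satisfies
\begin{equation}\label{eq:embedding}
\|av\|_{L_s}\leq C\|v\|_{L^2(\mu)}\leq C'\|v\|_\gamma.
\end{equation}
\end{lemma}

\begin{proof}
For any ball $D$ there is $c>0$ with $\int_Da(y)K(x-y)\,dy\geq c\vev x^{-2\lambda}$ for all $x$. A test function that equals $1$ in $D$ and vanishes outside the doubled ball has finite energy, so $\mu$ is finite outside the doubled ball. Two distant balls give $a\in L_s$. The first inequality in \eqref{eq:embedding} is the Cauchy--Schwarz inequality. For the second, restrict \eqref{eq:form} to $x\in\Omega$ and $y\in D$, where $D\subset\Omega_e$.
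\end{proof}

By \eqref{eq:embedding} and Fatou's lemma, the functions of finite energy that vanish outside $\Omega$ form a Hilbert space, and $\HH_\gamma(\Omega)$ is a closed subspace of it. Convergent sequences in this space have subsequences that converge almost everywhere.

We use three consequences of \eqref{eq:form}, valid whenever the integrals converge absolutely. If $u$ and $v$ have disjoint supports, then
\begin{equation}\label{eq:disjoint}
B_\gamma(u,v)=-\int av\,K*(au)\,dx.
\end{equation}
If $u$ and $v$ vanish outside $U$, then
\begin{equation}\label{eq:split}
B_\gamma(u,v)=\frac12\iint_{U\times U}a(x)a(y)K(x-y)(u(x)-u(y))(v(x)-v(y))\,dx\,dy+\int_Uuv\,a\,K*(a1_{U^c})\,dx.
\end{equation}
Finally,
\begin{equation}\label{eq:max}
B_\gamma(u,v)\geq\|v\|_\gamma^2\qquad\text{if }v=(u-t)_+\text{ with }t\in\R.
\end{equation}

Let $\cA_\gamma$ be the set of bounded elements of $\HH_\gamma(\Omega)$ that vanish outside a compact subset of $\Omega$. The next lemma collects standard facts on Dirichlet forms.

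\begin{lemma}\label{lem:calculus}
Let $\HH=\HH_\gamma(\Omega)$.
\begin{enumerate}[(i)]
\item\label{it:weak} If $(v_k)$ is bounded in $\HH$ and $v_k\to v$ almost everywhere or weakly in $L^2(\mu)$, then $v\in\HH$ and $v_k\to v$ weakly in $\HH$.
\item\label{it:lip} If $v,w\in\HH$ and $\Phi\colon\R^2\to\R$ is Lipschitz with $\Phi(0)=0$, then $\Phi(v,w)\in\HH$. In particular, $\HH\cap L^\infty$ and $\cA_\gamma$ are algebras.
\item\label{it:approx} Each $v\in\cA_\gamma$ is the almost everywhere and weak limit of a sequence of test functions that is bounded in $\HH$ and supported in a fixed compact subset of $\Omega$.
\item\label{it:same} If $\gamma_1/\gamma_2$ and $\gamma_2/\gamma_1$ belong to $L^\infty_{loc}(\Omega)$, then $\cA_{\gamma_1}=\cA_{\gamma_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{it:weak} follows from weak compactness and \eqref{eq:embedding}. Now choose $v_k,w_k\in C_c^\infty(\Omega)$ that converge to $v,w$ in $\HH$ and almost everywhere. For \ref{it:lip}, approximate $\Phi$ uniformly by smooth functions $\Phi_k$ with $\Phi_k(0)=0$ and the same Lipschitz constant, and apply \ref{it:weak} to $\Phi_k(v_k,w_k)$. For \ref{it:approx}, use $\chi\,\eta(v_k)$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ on $\supp v$ and $\eta\in C_c^\infty(\R)$ satisfies $\eta(t)=t$ for $|t|\leq\|v\|_{L^\infty}$.

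For \ref{it:same}, let $E\subset U\Subset\Omega$ with $E$ compact and $U$ open. The functions $K*(a_j1_{U^c})$ are bounded above and below on $E$. By \eqref{eq:split}, the two energy norms are equivalent on functions supported in $E$. The claim follows from \ref{it:approx} and \ref{it:weak}.
\end{proof}

Suppose that $a\rho\in L_s$ and that $\rho\phi\in\cA_\gamma$ for all $\phi\in C_c^\infty(\Omega)$. Let $v\in\cA_\gamma$ be supported in a compact set $E\subset\Omega$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $E$. Then $B_\gamma(\rho,v)$ converges absolutely, and
\begin{equation}\label{eq:local}
B_\gamma(\rho,v)=B_\gamma(\chi\rho,v)-\int(1-\chi)a\rho\,K*(av)\,dx.
\end{equation}
The right hand side is bounded by $C_E\|v\|_\gamma$. By Lemma \ref{lem:calculus}\ref{it:approx}, a $\gamma$-harmonic function therefore satisfies
\begin{equation}\label{eq:test}
B_\gamma(\rho,v)=0\qquad\text{for all }v\in\cA_\gamma.
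\end{equation}

\subsection{Unique continuation}

For functions in $L_s$, the following statement is proved in \cite{UZ26}. We need it for measures, and we give the classical inversion argument of Riesz \cite{Rie38}.

\begin{lemma}\label{lem:ucp}
Let $\nu$ be a signed Radon measure with $\int\vev z^{-2\lambda}d|\nu|<\infty$. If $V$ is a nonempty open set, $|\nu|(V)=0$ and $K*\nu=0$ in $V$, then $\nu=0$.
\end{lemma}

\begin{proof}
We may assume that $0\in V$. For $x\in V$, $\alpha\in\mathbb N_0^n$ and $k\geq|\alpha|$, put
\[
I_{\alpha,k}(x)=\int(x-z)^\alpha|x-z|^{-2\lambda-2k}\,d\nu(z).
\]
We have $\Delta|x|^{-2\theta}=2\theta(2\theta+2-n)|x|^{-2\theta-2}$, and the coefficient is nonzero for $\theta\geq\lambda$. Hence $I_{0,k}=0$ for all $k$. The identity
\[
\partial_jI_{\alpha,k}=\alpha_jI_{\alpha-e_j,k}-2(\lambda+k)I_{\alpha+e_j,k+1}
\]
and induction on $|\alpha|$ show that all $I_{\alpha,k}$ vanish. The image of $|z|^{-2\lambda}\nu$ under $z\mapsto z/|z|^2$ is a finite measure with bounded support, and its moments are $\pm I_{\alpha,|\alpha|}(0)=0$. It vanishes by the Weierstrass theorem.
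\end{proof}

\section{The kernel of the exterior DN map}\label{sec:kernel}

Let $X$ be the Banach space of continuous functions $\psi$ on $\Omega$ with $\sup_\Omega\vev z^{2\lambda}|\psi(z)|<\infty$. By \eqref{eq:embedding} and the Riesz representation theorem, there is a bounded operator $G\colon X\to\HH_\gamma(\Omega)$ with
\[
B_\gamma(G\psi,v)=\int_\Omega a\psi v\,dz\qquad\text{for all }v\in\HH_\gamma(\Omega).
\]
Define the bounded symmetric bilinear form
\[
S(\psi,\psi')=B_\gamma(G\psi,G\psi')=\int_\Omega a\psi'\,G\psi\,dz.
\]
For $x\in\Omega_e$ let $K_x=K(x-\cdot)|_\Omega\in X$. For $x,y\in\Omega_e$ put
\[
p^y=GK_y,\qquad w^y=ap^y\in L_s,\qquad R(x,y)=S(K_x,K_y)=K*w^y(x),
\]
and, for $x\neq y$,
\[
N(x,y)=K(x-y)+R(x,y)=K*(\delta_y+w^y)(x).
\]

\begin{lemma}\label{lem:kernel}
Let $\gamma$ be a conductivity.
\begin{enumerate}[(i)]
\item\label{it:positive} $S(\psi,\psi')\geq0$ whenever $\psi,\psi'\geq0$.
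\item\label{it:analytic} $R$ is symmetric, nonnegative and real analytic in $\Omega_e\times\Omega_e$.
\item\label{it:formula} For $f\in C_c^\infty(\Omega_e)$, the solution $u_f$ exists and is unique. For $g\in C_c^\infty(\Omega_e)$,
\begin{equation}\label{eq:DN}
\vev{\Lambda_\gamma f,g}=B_\gamma(f,g)-\iint(af)(x)R(x,y)(ag)(y)\,dx\,dy.
\end{equation}
\item\label{it:runge} If $W\subset\Omega_e$ is nonempty and open, then $\{p^y:y\in W\}$ spans a dense subspace of $\HH_\gamma(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:positive} The function $G\psi$ is the unique minimizer of $\|v\|_\gamma^2-2\int a\psi v$ in $\HH_\gamma(\Omega)$. If $\psi\geq0$, then replacing $v$ by $|v|$ does not increase this functional. Hence $G\psi\geq0$.

\ref{it:analytic} Let $x_0\in\Omega_e$. For $z\in\Omega$, the function $x\mapsto K(x-z)$ extends holomorphically to the complex ball $|x-x_0|<\dist(x_0,\Omega)/4$, where it is bounded by $C\vev z^{-2\lambda}$. Thus $x\mapsto K_x$ is real analytic with values in $X$, and the claim follows from \ref{it:positive} and the boundedness of $S$.

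\ref{it:formula} By \eqref{eq:disjoint}, $B_\gamma(f,v)=-\int_\Omega av\,K*(af)$ for $v\in\HH_\gamma(\Omega)$. Hence the unique solution is $u_f=f+G(K*(af))$, and
\[
B_\gamma(u_f,g)=B_\gamma(f,g)-S(K*(af),K*(ag)).
\]
Now insert $K*(af)=\int(af)(x)K_x\,dx$, which is an $X$-valued integral.

\ref{it:runge} If $v$ is orthogonal to all these functions, then $K*(av)=0$ in $W$. Lemma \ref{lem:ucp} gives $v=0$.
\end{proof}

From now on $\rho=a_2/a_1$.

\begin{lemma}\label{lem:quotient}
If \eqref{eq:data} holds, then $\rho$ has a positive real analytic representative in $W_1\cup W_2$, and
\begin{equation}\label{eq:gauge}
N_1(x,y)=\rho(x)\rho(y)N_2(x,y)\qquad\text{for }x\in W_1,\ y\in W_2,\ x\neq y.
\end{equation}
If $W_1\cap W_2=\emptyset$, then \eqref{eq:gauge} also implies \eqref{eq:data}.
\end{lemma}

\begin{proof}
If $f$ and $g$ have disjoint supports, then \eqref{eq:disjoint} and \eqref{eq:DN} give
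\[
\vev{\Lambda_\gamma f,g}=-\iint(af)(x)N(x,y)(ag)(y)\,dx\,dy.
\]
This proves the last assertion, and shows that \eqref{eq:data} implies \eqref{eq:gauge} almost everywhere. Given $x_0\in W_1$, Fubini's theorem provides $y_0\in W_2\setminus\{x_0\}$ such that
\[
\rho(x)=\frac{N_1(x,y_0)}{\rho(y_0)N_2(x,y_0)}
\]
for almost every $x$ near $x_0$. The right hand side is positive and real analytic. The same argument applies in $W_2$, and \eqref{eq:gauge} then holds everywhere by continuity.
\end{proof}

\begin{lemma}\label{lem:overlap}
If $W=W_1\cap W_2\neq\emptyset$ and \eqref{eq:data} holds, then $\gamma_1=\gamma_2$ in $\R^n$.
\end{lemma}

\begin{proof}
Since $R_1$ and $R_2$ are locally bounded, $N_1(x,y)/N_2(x,y)\to1$ as $y\to x\in W$. By \eqref{eq:gauge}, $\rho=1$ in $W$, and consequently $R_1=R_2$ in $W\times W$. Formulas \eqref{eq:DN} and \eqref{eq:split} now give
\[
0=B_1(f,f)-B_2(f,f)=\int_Wf^2a_1\,K*(a_1-a_2)\,dx\qquad\text{for all }f\in C_c^\infty(W).
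\]
Thus both $a_1-a_2\in L_s$ and $K*(a_1-a_2)$ vanish in $W$, and Lemma \ref{lem:ucp} applies.
\end{proof}

\section{Rigidity of the quotient in the measurement sets}\label{sec:rigidity}

The purpose of this section is to prove the following result.

\begin{proposition}\label{prop:rigidity}
Let $W_1,W_2$ be disjoint and linked. If \eqref{eq:data} holds, then $\rho$ is constant in a nonempty open subset of $W_1$.
\end{proposition}

\subsection{Dimension one}

Here one can pass around $\Omega$ in the complex plane.

\begin{proof}[Proof of Proposition \ref{prop:rigidity} when $n=1$]
Choose open intervals $I_j\Subset W_j$. Let $\UU$ be the union of the open upper half-plane and the two open discs with diameters $I_1$ and $I_2$. For $z\in\Omega$, the function $x\mapsto K(x-z)$ continues holomorphically from $I_1$ to $\UU$, with modulus $C_{1,s}|x-z|^{-1-2s}$. Hence $R_j(\cdot,y)$ continues holomorphically from $I_1$ to $\UU$ for every $y\in I_2$. The function $K(\cdot-y)$ continues to $\UU\setminus(y-i[0,\infty))$.

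Fix $y_0\in I_2$. By \eqref{eq:gauge} with $y=y_0$, the function $\rho|_{I_1}$ continues to a meromorphic function $\alpha$ in $\UU\setminus(y_0-i[0,\infty))$. Let $y\in I_2\setminus\{y_0\}$ be a point that is not a pole of $\alpha$. For $x$ in the upper half-plane, \eqref{eq:gauge} gives
\[
(1-\alpha(x)\rho(y))K(x-y)=\alpha(x)\rho(y)R_2(x,y)-R_1(x,y).
\]
The right hand side is bounded as $x\to y$, so $1-\alpha(x)\rho(y)=O(|x-y|^{1+2s})$. It follows that $\alpha'(y)=0$. This holds on an interval, and hence $\alpha$ is constant.
\end{proof}

\subsection{Thin shells}

Let $n\geq2$, and let $d\omega$ be the normalized measure on the unit sphere. If $Y$ is a real spherical harmonic of degree $\ell$, the Funk--Hecke formula gives
\begin{equation}\label{eq:FH}
\int|r\omega-\theta|^{-2\lambda}Y(\omega)\,d\omega=\kappa_\ell(r)Y(\theta),\qquad0\leq r<1,\ |\theta|=1.
\end{equation}
Here
\begin{equation}\label{eq:kappa}
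\kappa_\ell(r)=\int|r\omega-\theta|^{-2\lambda}Z_\ell(\omega\cdot\theta)\,d\omega
=\frac{(\lambda)_\ell}{(n/2)_\ell}\,r^\ell\,{}_2F_1\big(\lambda+\ell,1+s;\tfrac n2+\ell;r^2\big),
\end{equation}
where $Z_\ell$ is the zonal polynomial with $Z_\ell(1)=1$. For $n\geq3$, the second expression follows from the generating function and the connection formula for Gegenbauer polynomials \cite[\S\S18.12, 18.18]{DLMF}. For $n=2$, it follows from the binomial series. We need three properties of these functions.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The function $\kappa_\ell$ is holomorphic in $\C\setminus\{r\in\R:|r|\geq1\}$. By the hypergeometric equation, it also continues from the unit disc to the simply connected domain
\[
\{|r|<1\}\cup\{\im r>0\}\cup\{\re r>1\}.
\]
\item\label{K2} We have $\kappa_0(r)=\sum_jc_jr^{2j}$ with $c_j=\dfrac{(\lambda)_j(1+s)_j}{(n/2)_j\,j!}\geq1$.
\item\label{K3} As $r\uparrow1$, we have $\kappa_0(r)\geq c(1-r)^{-1-2s}$ and $\kappa_0(r)-\kappa_\ell(r)=o((1-r)^{-2s})$.
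\end{enumerate}
To check \ref{K3}, note that $|r\omega-\theta|^2=(1-r)^2+r|\omega-\theta|^2$. The lower bound comes from the cap $|\omega-\theta|<1-r$. Since $|1-Z_\ell(\omega\cdot\theta)|\leq C|\omega-\theta|^2$, we also have
\[
|\kappa_0(r)-\kappa_\ell(r)|\leq C\int_0^\pi(1-r+u)^{-2s}\,du=o((1-r)^{-2s}).
\]

We write $k(x,\eta)=(1-2x\cdot\eta+|x|^2\,\eta\cdot\eta)^{-\lambda}$.

\begin{lemma}[Thin shells]\label{lem:shell}
There is $b_n\in(1,5/4]$, depending only on $n$, with the following property. Let $1<b\leq b_n$ and $\Sigma=\{z\in\R^n:1\leq|z|\leq b\}$. Let $T_1,T_2$ be bounded bilinear forms on $C(\Sigma)$ that are nonnegative on pairs of nonnegative functions, and put
\[
\widetilde N_j(x,\eta)=k(x,\eta)+T_j\big(|x-\cdot|^{-2\lambda},k(\cdot,\eta)\big),\qquad|x|<1,\ |\eta|<1/b.
\]
If $\alpha$ and $\beta$ are positive continuous functions with
\begin{equation}\label{eq:shell}
\alpha(x)\widetilde N_2(x,\eta)=\beta(\eta)\widetilde N_1(x,\eta),
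\end{equation}
then $\alpha$ is constant in the ball $|x|\leq1/2$.
\end{lemma}

\begin{proof}
We extend $T_j$ complex bilinearly. Constants denoted by $C$ may depend on all the data, but not on the integer $m$ or the polynomial $P$ introduced below.

\emph{Step 1: preparations.} Put $I=[0,1/2]$ and
\[
\UU=\{|r|<1\}\cup\{\im r>0,\ |r|<10\}\cup\{|r-4|<2\}.
\]
By \ref{K1}, $r\mapsto\kappa_\ell(r/|z|)$ continues holomorphically to $\UU$ for every $z\in\Sigma$. Fix once and for all domains $\UU_3\Subset\UU_2\Subset\UU_1\Subset\UU$ such that $\UU_3$ contains $I$, the interval $[3,5]$, and an arc that joins $1/2$ to $3$ through the upper half-plane.

By the two constants theorem \cite[Section 4.3]{Ran95}, there is an absolute constant $\vartheta\in(0,1)$ such that
\[
\sup_{\UU_{i+1}}|h|\leq\Big(\sup_I|h|\Big)^\vartheta\Big(\sup_{\UU_i}|h|\Big)^{1-\vartheta},\qquad i=1,2,
\]
for all bounded holomorphic functions $h$ in $\UU_i$. Applying this to the differences $h_{m+1}-h_m$ and summing, we obtain the following principle.
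\begin{enumerate}
\item[(O)] Let $A\geq1$ and $\delta>0$ satisfy $\delta^\vartheta A^{1-\vartheta}<1$. Suppose that the functions $h_m$ are holomorphic in $\UU_i$, that $|h_m|\leq CA^m$ in $\UU_i$, and that $|h_m-F|\leq C\delta^m$ on $I$. Then $F$ extends to a bounded holomorphic function in $\UU_{i+1}$.
\end{enumerate}

Choose $t_0\in(0,1/20]$, depending only on $n$, such that $k(z,\eta)$ is holomorphic in $\eta$ and has positive real part whenever $|z|\leq2$, $\eta\in\C^n$ and $|\eta|<2t_0$. Since $k(0,\eta)=1$, the positivity of $T_1$ gives $\re\widetilde N_1(0,\eta)\geq1$ for these $\eta$. Therefore
\[
\beta=\alpha(0)\,\widetilde N_2(0,\cdot)/\widetilde N_1(0,\cdot)
\]
extends holomorphically to the complex ball $|\eta|<2t_0$.

\emph{Step 2: projection onto one harmonic.} Fix a real spherical harmonic $Y$ of degree $\ell$, and put
\[
\alpha_Y(r)=\int\alpha(r\omega)Y(\omega)\,d\omega,\qquad\beta_Y(t)=\int\beta(t\theta)Y(\theta)\,d\theta.
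\]
In \eqref{eq:shell} take $x=r\omega$ and $\eta=t\theta$, multiply by $Y(\omega)$, and integrate in $\omega$ and $\theta$. By \eqref{eq:FH}, for $r\in I$ and $0\leq t<1/b$,
\begin{equation}\label{eq:projected}
\alpha_Y(r)\kappa_0(rt)+T_2\big(\psi_r,\kappa_0(t|\cdot|)\big)=\beta_Y(t)\kappa_\ell(rt)+T_1(\phi_r,\chi_t).
\end{equation}
Here, for $z\in\Sigma$,
\begin{align*}
\psi_r(z)&=\int\alpha(r\omega)Y(\omega)|r\omega-z|^{-2\lambda}\,d\omega,\\
\phi_r(z)&=|z|^{-2\lambda}\kappa_\ell(r/|z|)Y(z/|z|),\\
\chi_t(z)&=\int\beta(t\theta)k(z,t\theta)\,d\theta.
\end{align*}
The family $(\psi_r)_{r\in I}$ is bounded in $C(\Sigma)$. The map $r\mapsto\phi_r$ is holomorphic in $\UU$, and $\chi_t$ and $\beta_Y(t)$ are holomorphic for $|t|<2t_0$. Hence the right hand side of \eqref{eq:projected} is holomorphic for $r\in\UU$ and $|t|<2t_0$.

Let $P(\tau)=\sum_{j\leq m}P_j\tau^j$ be a polynomial, and write $|P|_1=\sum|P_j|$. Multiply the Taylor coefficient of $t^{2j}$ in \eqref{eq:projected} by $P_j/c_j$ and sum over $j$. By \ref{K2} and Cauchy's estimates,
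\begin{equation}\label{eq:poly}
\alpha_Y(r)P(r^2)+T_2\big(\psi_r,P(|\cdot|^2)\big)=h_P(r),\qquad r\in I,
\end{equation}
where $h_P$ is holomorphic in $\UU$ and $|h_P|\leq C|P|_1t_0^{-2m}$ in $\UU_1$.

\emph{Step 3: continuation of $\alpha_Y$.} Take $P(\tau)=(\tau-1)^m$. Then $|P|_1=2^m$, and $|P(|z|^2)|\leq(b^2-1)^m$ on $\Sigma$. By \eqref{eq:poly},
\[
\Big|\alpha_Y(r)-\frac{h_P(r)}{(r^2-1)^m}\Big|\leq C\Big(\frac43(b^2-1)\Big)^m,\qquad r\in I.
\]
Since $|r^2-1|$ is bounded from below in $\UU_1$, the quotients are bounded there by $CA^m$, with $A$ depending only on $n$. If $b_n$ is close enough to $1$, then (O) shows that $\alpha_Y$ extends to a bounded holomorphic function in $\UU_2$.

\emph{Step 4: removal of the diagonal singularity.} Fix $t\in(1/5,1/3)$, and put
\[
F(r)=\alpha_Y(r)\kappa_0(rt)-\beta_Y(t)\kappa_\ell(rt),\qquad r\in I.
\]
The function $\tau\mapsto\sum_jc_jt^{2j}\tau^j$ is holomorphic for $|\tau|<9$. Let $P$ be its Taylor polynomial of degree $m$ at $\tau=1$. The coefficient of $(\tau-1)^j$ is $O(2^{-j})$, so
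\[
|P|_1\leq C(m+1),\qquad\sup_{z\in\Sigma}\big|\kappa_0(t|z|)-P(|z|^2)\big|\leq C(b^2-1)^m.
\]
Subtracting \eqref{eq:poly} from \eqref{eq:projected} gives
\[
\big|F(r)-\big[T_1(\phi_r,\chi_t)+\alpha_Y(r)P(r^2)-h_P(r)\big]\big|\leq C(b^2-1)^m,\qquad r\in I.
\]
By Step 3, the expression in square brackets is holomorphic in $\UU_2$ and bounded there by $CA^m$, again with $A$ depending only on $n$. After a second reduction of $b_n$, the principle (O) shows that $F$ extends to a bounded holomorphic function in $\UU_3$. Neither restriction on $b_n$ depends on $Y$ or $t$.

\emph{Step 5: conclusion.} The formula defining $F$ remains valid along the arc from $1/2$ to $3$ and then along $[3,1/t)$, with the principal branches of $\kappa_0$ and $\kappa_\ell$. Hence
\[
\big(\alpha_Y(r)-\beta_Y(t)\big)\kappa_0(rt)+\beta_Y(t)\big(\kappa_0(rt)-\kappa_\ell(rt)\big)
\]
is bounded as $r\uparrow1/t$. By \ref{K3}, $\alpha_Y(r)-\beta_Y(t)=o(1-rt)$, and therefore $\alpha_Y'(1/t)=0$. This holds for all $t\in(1/5,1/3)$, so $\alpha_Y$ is constant in $\UU_2$. In particular, $\alpha_Y(r)=\alpha_Y(0)$ for all $r\in I$ and all $Y$. The completeness of the spherical harmonics gives $\alpha(r\omega)=\alpha(0)$.
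\end{proof}

\subsection{Reduction to a thin shell}

Let $D_1,D_2$ be balls of radius $r$ at distance $d>0$. There is a M\"obius transformation $\Psi$ with
\[
\Psi(D_1)=\{|z|<1\},\qquad\Psi(D_2)=\{|z|>b\}\cup\{\infty\}.
\]
By the invariance of the inversive distance, $b$ is determined by $\frac12(b+b^{-1})=2(1+\frac d{2r})^2-1$. We fix $\varepsilon_n>0$ so that $d\leq\varepsilon_nr$ implies $b\leq b_n$.

\begin{proof}[Proof of Proposition \ref{prop:rigidity} when $n\geq2$]
Let $V_j$ and $D_j$ be as in Definition \ref{def:linked}. The set
\[
\mathcal D=\{(x,y)\in V_1\times V_2:x\neq y\}
\]
is connected because $n\geq2$. The function $Q=N_1/N_2$ is positive and real analytic in $\mathcal D$. By \eqref{eq:gauge}, all derivatives $\partial_{x_i}\partial_{y_j}\log Q$ vanish in a nonempty open subset of $\mathcal D$, and hence in $\mathcal D$. Thus, in $D_1\times D_2$, the function $Q$ is the quotient of a positive continuous function of $x$ and a positive continuous function of $y$.

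Let $\Psi$ be as above, so that $\Psi(\Omega)\subset\Sigma$. Put $J=|\Psi'|^\lambda$, where $|\Psi'|$ is the conformal factor. Then $J(\zeta)$ is a constant multiple of $|\zeta-\zeta_0|^{-2\lambda}$, where $\zeta_0=\Psi^{-1}(\infty)\in D_2$, and
\[
|\zeta-\xi|^{-2\lambda}=J(\zeta)J(\xi)\,|\Psi(\zeta)-\Psi(\xi)|^{-2\lambda}.
\]
The map $\psi\mapsto\psi^\sharp=J\cdot(\psi\circ\Psi)$ is bounded from $C(\Sigma)$ to $X$ and preserves nonnegativity. By Lemma \ref{lem:kernel}\ref{it:positive}, the forms
\[
T_j(\psi,\varphi)=C_{n,s}S_j(\psi^\sharp,\varphi^\sharp)
\]
satisfy the assumptions of Lemma \ref{lem:shell}. For $x\in D_1$ and $y\in D_2\setminus\{\zeta_0\}$, put $\eta=\Psi(y)/|\Psi(y)|^2$. Since $|z-\Psi(y)|^{-2\lambda}=|\eta|^{2\lambda}k(z,\eta)$, we obtain
\[
N_j(x,y)=C_{n,s}J(x)J(y)|\eta|^{2\lambda}\,\widetilde N_j(\Psi(x),\eta).
\]
The prefactor does not depend on $j$. Hence $\widetilde N_1/\widetilde N_2=Q$, also at $\eta=0$ by continuity, and \eqref{eq:shell} holds.

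By Lemma \ref{lem:shell}, $\nabla_xQ$ vanishes in a nonempty open subset of $\mathcal D$, and therefore in $\mathcal D$. By \eqref{eq:gauge}, $\rho$ is locally constant in $W_1\cap V_1$.
\end{proof}

\section{The ground state transformation and the characterization of equal data}\label{sec:proofs}

\subsection{Equal data and unitary equivalence}

\begin{lemma}\label{lem:unitary}
Let $W_1\cap W_2=\emptyset$, and let $\gamma_1,\gamma_2$ be conductivities. The following are equivalent.
\begin{enumerate}[(a)]
\item\label{it:a} Condition \eqref{eq:data} holds, and $\rho$ is constant in a nonempty open subset of $W_1\cup W_2$.
\item\label{it:b} There is $c>0$ with $\rho=c$ in $W_1$ and $\rho=c^{-1}$ in $W_2$, and $v\mapsto\rho v$ is a unitary map from $\HH_2$ onto $\HH_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume \ref{it:a}. Since $N_j$ is symmetric, we may suppose that $\rho=c$ in a nonempty open set $U\subset W_1$. For $y\in W_2$, consider the measure
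\[
\nu=\delta_y+w_1^y-c\rho(y)(\delta_y+w_2^y).
\]
It has no mass in $U$, and $K*\nu=0$ in $U$ by \eqref{eq:gauge}. Lemma \ref{lem:ucp} gives $\nu=0$. Its atomic and absolutely continuous parts vanish separately, so $\rho(y)=c^{-1}$ and $w_1^y=w_2^y$. Then $N_1(\cdot,y)=N_2(\cdot,y)$, and \eqref{eq:gauge} shows that $\rho=c$ in all of $W_1$.

Moreover, for $y,y'\in W_2$ we have $p_1^y=\rho p_2^y$ and
\[
B_1(p_1^y,p_1^{y'})=K*w_1^y(y')=K*w_2^y(y')=B_2(p_2^y,p_2^{y'}).
\]
By Lemma \ref{lem:kernel}\ref{it:runge}, multiplication by $\rho$ is thus an isometry between dense subspaces of $\HH_2$ and $\HH_1$. Its unitary extension is again multiplication by $\rho$, as one sees by passing to subsequences that converge almost everywhere.

Assume \ref{it:b}. For $y\in\Omega_e$ and $v\in\HH_2$,
\[
B_1(\rho p_2^y,\rho v)=B_2(p_2^y,v)=\int_\Omega a_2K_yv\,dz=\int_\Omega a_1K_y\,\rho v\,dz.
\]
Hence $\rho p_2^y=p_1^y$, which gives $w_1^y=w_2^y$ and $N_1=N_2$. Since $\rho(x)\rho(y)=1$ in $W_1\times W_2$, Lemma \ref{lem:quotient} yields \eqref{eq:data}.
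\end{proof}

For any functions $\rho,v,w$ we have the algebraic identity
\begin{multline}\label{eq:ground}
\big((\rho v)(x)-(\rho v)(y)\big)\big((\rho w)(x)-(\rho w)(y)\big)-\rho(x)\rho(y)\big(v(x)-v(y)\big)\big(w(x)-w(y)\big)\\
=\big(\rho(x)-\rho(y)\big)\big((\rho vw)(x)-(\rho vw)(y)\big).
\end{multline}

\begin{lemma}\label{lem:ground}
Let $\rho,\rho^{-1}\in L^\infty_{loc}(\Omega)$. Then $v\mapsto\rho v$ is unitary from $\HH_2$ onto $\HH_1$ if and only if $\rho$ is $\gamma_1$-harmonic in $\Omega$.
\end{lemma}

\begin{proof}
We have $a_1\rho=a_2\in L_s$. By Lemma \ref{lem:calculus}\ref{it:same}, the algebras $\cA_{\gamma_1}$ and $\cA_{\gamma_2}$ coincide, and we denote them by $\cA$. Each of the two conditions implies that $\rho\phi\in\cA$ for all $\phi\in C_c^\infty(\Omega)$, so we may assume this.

Let $v\in\cA$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $\supp v$. Then $\rho v=(\chi\rho)v\in\cA$. Also $v/\rho=\Phi(\chi\rho)v\in\cA$, where $\Phi$ is a Lipschitz function with $\Phi(0)=0$ and $\Phi(t)=1/t$ on the essential range of $\rho$ on $\supp v$. Multiplication by $\rho$ is therefore a bijection of $\cA$. Integrating \eqref{eq:ground} gives
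\begin{equation}\label{eq:ground2}
B_1(\rho v,\rho w)-B_2(v,w)=B_1(\rho,\rho vw),\qquad v,w\in\cA.
\end{equation}
If $\rho$ is $\gamma_1$-harmonic, the right hand side vanishes by \eqref{eq:test}. Since $\cA$ is dense in both spaces, the map is unitary.

Conversely, suppose that the map is unitary, and let $\phi\in C_c^\infty(\Omega)$. Take $v=\phi/\rho$ in \eqref{eq:ground2}, and let $w$ be a test function that equals $1$ on $\supp\phi$. This gives $B_1(\rho,\phi)=0$.
\end{proof}

\subsection{Bounded solutions with measurable exterior values}

\begin{lemma}\label{lem:existence}
Let $\gamma$ be a conductivity, and let $h$ be a measurable function on $\R^n\setminus\Omega$ with $0<m\leq h\leq M<\infty$. Then there is a function $\rho$ that is $\gamma$-harmonic in $\Omega$, equals $h$ outside $\Omega$, and satisfies $m\leq\rho\leq M$.
\end{lemma}

\begin{proof}
Extend $h$ by the value $m$ to $\Omega$, and let $\Omega_k\Subset\Omega$ be an increasing exhaustion by open sets. By \eqref{eq:disjoint} and \eqref{eq:embedding}, the functional $B_\gamma(h,\cdot)=B_\gamma(h-m,\cdot)$ is bounded on $\HH_\gamma(\Omega_k)$. Hence there is $v_k\in\HH_\gamma(\Omega_k)$ such that $\rho_k=h+v_k$ satisfies $B_\gamma(\rho_k,\cdot)=0$ on $\HH_\gamma(\Omega_k)$. The functions
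\[
(\rho_k-M)_+=(v_k+m-M)_+\qquad\text{and}\qquad(m-\rho_k)_+=(-v_k)_+
\]
belong to this space. By \eqref{eq:max}, applied to $\rho_k$ and $-\rho_k$, both vanish. Thus $m\leq\rho_k\leq M$.

Let $\phi\in C_c^\infty(\Omega)$. For large $k$, both $\rho_k\phi$ and $\rho_k\phi^2$ belong to $\HH_\gamma(\Omega_k)$. Integrating \eqref{eq:ground} with $v=w=\phi$ gives
\[
\|\rho_k\phi\|_\gamma^2=B_{\rho_k^2\gamma}(\phi,\phi)\leq M^2\|\phi\|_\gamma^2.
\]
Pass to a subsequence that converges weak-$*$ in $L^\infty(\R^n)$ to a function $\rho$. Then $m\leq\rho\leq M$, and $\rho=h$ outside $\Omega$. By Lemma \ref{lem:calculus}\ref{it:weak}, we have $\rho\phi\in\HH_\gamma(\Omega)$ and $\rho_k\phi\to\rho\phi$ weakly in $\HH_\gamma(\Omega)$ for every test function $\phi$. In \eqref{eq:local} with $v=\phi$, the function $(1-\chi)a\,K*(a\phi)$ is integrable. We may therefore pass to the limit and obtain $B_\gamma(\rho,\phi)=0$.
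\end{proof}

\subsection{Proofs of the main theorem and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \ref{it:overlap} is Lemma \ref{lem:overlap}, the reverse implication being trivial. In part \ref{it:disjoint}, Lemma \ref{lem:ground} shows that \eqref{eq:system} is equivalent to condition \ref{it:b} of Lemma \ref{lem:unitary}. Hence it is equivalent to condition \ref{it:a} of that lemma. If the sets are linked, Proposition \ref{prop:rigidity} shows that \ref{it:a} follows from \eqref{eq:data} alone.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
By Theorem \ref{thm:main}\ref{it:overlap}, it suffices to consider disjoint sets. Apply Lemma \ref{lem:existence} to $\gamma_1$ with $h=c$ in $W_1$, $h=c^{-1}$ in $W_2$, and $h=1$ in the rest of $\R^n\setminus\Omega$. Then $\gamma_2=\rho^2\gamma_1$ is a conductivity with the stated bounds, and it differs from $\gamma_1$ in $W_1$. It satisfies \eqref{eq:data} by Theorem \ref{thm:main}\ref{it:disjoint}.
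\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:continuous}]
Suppose that $W_1\cup W_2$ is dense in $\Omega_e$ and that \eqref{eq:data} holds. The sets are linked, so $\rho$ satisfies \eqref{eq:system}. By continuity, $\rho$ takes only the values $c$ and $c^{-1}$ in the connected set $\Omega_e$, and it takes both. Hence $c=1$, and $\rho=1$ in $\overline{\Omega_e}=\R^n\setminus\Omega$.

For $\epsilon>0$, the functions $v_\pm=(\pm(\rho-1)-\epsilon)_+$ have compact support in $\Omega$. They are unchanged if $\rho-1$ is replaced by $\chi(\rho-1)$, where $\chi\in C_c^\infty(\Omega)$, $0\leq\chi\leq1$ and $\chi=1$ on their supports. Thus $v_\pm\in\cA_{\gamma_1}$. By \eqref{eq:test} and \eqref{eq:max} they vanish, so $\rho=1$ in $\R^n$.

Now suppose that $W_1\cup W_2$ is not dense. Choose a nonzero $f\geq0$ in $C_c^\infty(\Omega_e\setminus\overline{W_1\cup W_2})$, and let $\gamma_1=1$. The function $v=u_f-f=G(K*f)$ is nonnegative, belongs to $\widetilde H^s(\Omega)$, and solves $(-\Delta)^sv=K*f\in L^\infty(\Omega)$ in $\Omega$. In a bounded $C^{1,1}$ domain, such a solution belongs to $C^s(\R^n)$ by \cite[Proposition 1.1]{RS14}. Therefore $\rho=1+u_f$ is continuous and satisfies \eqref{eq:system} with $c=1$. The continuous conductivity $\gamma_2=\rho^2\neq1$ has the same data as $\gamma_1$.
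\end{proof}

\section{Uniqueness from a single measurement}\label{sec:single}

Oscillating data have been used for boundary determination since the work of Kohn and Vogelius \cite{KV84}, and for exterior determination in \cite{CRZ22}. The idea of packing infinitely many experiments into one rough input appears, for the wave equation, in \cite{HLO12}.

Put $\xi_k=2^{k^2}$ and $e_k(x)=\xi_k^{-s}\cos(\xi_kx_1)$, so that the voltage in Theorem \ref{thm:single} is $f=\sum_kk^{-2}\chi e_k$. The functions $\chi e_k$ are bounded in $H^s(\R^n)$ and in $L^\infty(\R^n)$, so $f\in\widetilde H^s(W)\cap C_c(W)$. For bounded $\gamma$, the form $B_\gamma$ is continuous on $H^s(\R^n)$. The construction of $u_f$ and formula \eqref{eq:DN} then apply to this $f$ without change.

\begin{lemma}\label{lem:oscillation}
If $\gamma\in L^\infty(\R^n)$ is positive and $\psi\in C_c^\infty(\R^n)$, then
\[
\lim_{k\to\infty}k^2B_\gamma(f,\psi e_k)=\frac12\int\gamma\chi\psi\,dx.
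\]
\end{lemma}

\begin{proof}
For fixed $h$, the difference $(\chi e_j)(x+h)-(\chi e_j)(x)$ is bounded by $C\xi_j^{-s}\min(1,\xi_j|h|)$, and it vanishes for $x$ outside a set of measure at most $2|\supp\chi|$. The same holds with $\psi$ in place of $\chi$. Fix $\sigma\in(s,\min(1,2s))$. For $j<k$,
\[
|B_\gamma(\chi e_j,\psi e_k)|\leq C(\xi_j\xi_k)^{-s}\int(\xi_j|h|)^\sigma\min(1,\xi_k|h|)\,\frac{dh}{|h|^{n+2s}}\leq C(\xi_j/\xi_k)^{\sigma-s}.
\]
The symmetric estimate holds for $j>k$. In both cases the ratio of the frequencies is at most $2^{-k}$. The terms with $j\neq k$ thus contribute $O(k^22^{-(\sigma-s)k})$ to $k^2B_\gamma(f,\psi e_k)$.

For $j=k$, the substitution $y=x+h/\xi_k$ gives $B_\gamma(\chi e_k,\psi e_k)=\frac12\int K(h)J_k(h)\,dh$, where
\begin{align*}
J_k(h)&=\int a(x)a(x+h/\xi_k)\,\Delta_k^\chi(x,h)\,\Delta_k^\psi(x,h)\,dx,\\
\Delta_k^\chi(x,h)&=\chi(x)\cos(\xi_kx_1)-\chi(x+h/\xi_k)\cos(\xi_kx_1+h_1).
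\end{align*}
We have $|J_k(h)|\leq C\min(1,|h|^2)$. The periodic function $u\mapsto(\cos u-\cos(u+h_1))^2$ has mean $1-\cos h_1$. By the continuity of translations in $L^1_{loc}$ and the Riemann--Lebesgue lemma,
\[
J_k(h)\to(1-\cos h_1)\int\gamma\chi\psi\,dx.
\]
The claim follows from dominated convergence and the definition of $C_{n,s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $U=\{\chi\neq0\}$ and $\psi\in C_c^\infty(U)$. For $g=\psi e_k$, the last term in \eqref{eq:DN} is $O(\xi_k^{-s})$. Lemma \ref{lem:oscillation} therefore gives $\int\gamma_1\chi\psi=\int\gamma_2\chi\psi$, and so $a_1=a_2$ in $U$.

Since $f$ vanishes outside $U$, formulas \eqref{eq:DN} and \eqref{eq:split} show that for $g\in C_c^\infty(U)$,
\[
0=\vev{(\Lambda_{\gamma_1}-\Lambda_{\gamma_2})f,g}=\int_Ua_1g\,\big(f\,K*(a_1-a_2)-E\big)\,dy,
\]
where
\[
E(y)=\int(a_1f)(x)\,(R_1-R_2)(x,y)\,dx.
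\]
Hence $f\,K*(a_1-a_2)=E$ in $U$. Both $E$ and $K*(a_1-a_2)$ are smooth in $U$.

Suppose that $K*(a_1-a_2)$ does not vanish identically in $U$. Then $f$ is smooth in some ball $D\subset U$, and so is $(-\Delta)^sf$. For $\psi\in C_c^\infty(D)$ it follows that $\int\psi e_k\,(-\Delta)^sf\,dx=O(\xi_k^{-s})$. Choosing $\psi$ with $\int\chi\psi\neq0$ contradicts Lemma \ref{lem:oscillation} for $\gamma=1$. Thus $K*(a_1-a_2)=0$ in $U$, and Lemma \ref{lem:ucp} gives $a_1=a_2$ in $\R^n$.
\end{proof}

\end{document}
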